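\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Inner geometry does not determine multiplicity]
{Inner Lipschitz geometry does not determine the multiplicity of an
isolated hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The outer Lipschitz geometry of a complex surface germ determines its
multiplicity. We show that the inner geometry does not, even for normal
surfaces in $\C^3$. More generally, for every $n\ge 3$ there are
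arbitrarily many isolated hypersurface singularities in $\C^n$ with the
same inner Lipschitz geometry, the same Milnor number and distinct
multiplicities. For $n\ge4$ their Milnor fibers can be taken
diffeomorphic. The examples are metrically conical. For such germs in
$\C^3$ we determine exactly which multiplicities can share an inner
geometry: $m,m'\ge2$ can if and only if $mm'$ is a square. In $\C^4$
every rational ratio occurs.
\end{abstract}

\maketitle

\section{Introduction}

Distances in a complex germ $(X,0)\subset(\C^n,0)$ can be measured in
$\C^n$, which gives the \emph{outer metric}, or by lengths of paths in
$X$, which gives the \emph{inner metric}. Their bilipschitz classes are
the outer and inner Lipschitz geometries of $(X,0)$.

Zariski asked whether the embedded topological type of a hypersurface
determines its multiplicity. Counterexamples have recently been announced
\cite{OAI}, and this gives new weight to the metric versions of the
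question. The outer geometry determines the multiplicity of a surface
(\cite{NP2}, \cite{FFS}). It does not do so for general germs of
dimension at least three \cite{BFSV}, but those examples are not
hypersurfaces. The multiplicity of a hypersurface is conjectured to be
preserved by bilipschitz homeomorphisms of $(\C^n,0)$, and Sampaio has
proved this for $n\le 4$ \cite{Sa}.

We consider the inner metric. Here one has to assume normality, since the
product of a cusp with a line is inner bilipschitz to $\C^2$. We answer
the question for isolated hypersurface singularities in all dimensions.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $R\ge 2$. There exist $R$ isolated hypersurface
singularities in $(\C^n,0)$ with the same inner Lipschitz geometry, the
same Milnor number and pairwise distinct multiplicities. If $n\ge 4$ they
can be chosen with diffeomorphic Milnor fibers.
\end{theorem}

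The familiar classes of surfaces in $\C^3$ suggest the opposite answer.
Neumann and Pichon showed that the inner geometry of a superisolated
singularity is equivalent to the combinatorial type of its tangent cone
\cite{NP}, which includes the multiplicity. The Brieskorn germs with
exponents $(2,7,14)$ and $(3,4,12)$ are homeomorphic and have different
multiplicities, but their inner rates in the sense of \cite{BNP} are $2$
and $3$, so the inner geometry separates them.

A germ is \emph{metrically conical} if it is inner bilipschitz to the
metric cone over its link. Two metrically conical isolated singularities
with diffeomorphic links have the same inner geometry. Families of such
germs were found in \cite{BFN} and \cite{KM}. We need a family with many
numerical parameters.

\begin{definition}[Tower]\label{def:tower}
Let $k=n-1\ge2$. A \emph{tower} consists of an integer $c\ge1$ and pairs
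of positive integers $(p_1,a_1),\dots,(p_r,a_r)$ with $p_i\ge2$, called
\emph{steps}. Writing $d_i=p_ia_i$, we require:
\begin{enumerate}
\item $c$ divides every $d_i$;
\item $a_1\ge c$ and $a_{i+1}>d_i$ for $1\le i<r$;
\item either $c=1$, or at least $k$ of the $a_i$ are prime to $c$.
\end{enumerate}
We put $p_0=1$ and $a_0=d_0=c$. The tower is \emph{steep} if
$a_{i+1}\ge d_i+10a_i$ for $0\le i<r$.

Choose homogeneous polynomials $A_i$ of degree $d_i/c$ in $x\in\C^k$
which define smooth hypersurfaces of $\PP^{k-1}$ with normal crossings.
Set
\[ f_1=z,\qquad f_{i+1}=f_i^{\,p_i}-A_i(x). \]
The germ of $X=\{f_{r+1}=0\}\subset\C^k\times\C$ at $0$ is a \emph{tower
singularity}.
\end{definition}

Tower singularities also tell us which multiplicities can occur together.

\begin{theorem}\label{th:low}
(i). Let $m_1,\dots,m_R\ge2$ be integers. They are the multiplicities of
metrically conical isolated hypersurface singularities in $(\C^3,0)$
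having the same inner Lipschitz geometry if and only if all the products
$m_im_j$ are squares.

(ii). For any positive integers $\nu_1,\dots,\nu_R$ there exist isolated
hypersurface singularities in $(\C^4,0)$ having the same inner Lipschitz
geometry, whose multiplicities are in the ratio $\nu_1:\dots:\nu_R$.
\end{theorem}

For instance, the normal surface germs
\[ z^2=x^{44}+y^{44}\qquad\text{and}\qquad
   (z^2-x^3-y^3)^4=x^{14}+y^{14} \]
have multiplicities $2$ and $8$ and are inner bilipschitz equivalent. We
do not know whether the condition in (i) is necessary without
conicalness. Our results do not settle the outer or the ambient question
for hypersurfaces. Indeed, the tangent cone of a steep tower singularity
is a multiple hyperplane, and in that case the multiplicity is an outer
invariant \cite{FS}.

Several ingredients are borrowed. The equations imitate the approximate
roots of a plane branch, and we degenerate them as Teissier degenerates a
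branch to its monomial curve \cite{Te}. Condition (3) is the device used
in Kawamata's covering trick \cite{Ka}. The idea of obtaining bilipschitz
maps from a classification of links is that of \cite{BFSV}. Matching power
sums of degrees to obtain diffeomorphic varieties goes back to Libgober and
Wood \cite{LW}.

\section{Proof of Theorem \ref{th:main}}

To a tower we attach the numbers
\[ e=\frac{p_1\cdots p_r}{c^k},\qquad
 \Theta_j=kc^j+\sum_{i=1}^r(1-p_i^j)\,a_i^j\quad(1\le j\le k). \]
We use two propositions, whose proofs are given in Sections \ref{sec:top}
and \ref{sec:inner}.

\begin{proposition}\label{prop:top}
A tower singularity is isolated and has multiplicity $c^ke$. Its Milnor
number depends only on $(e,\Theta_1,\dots,\Theta_k)$. If $k=2$, its link
is the circle bundle with Euler number $-e$ over the orientable surface
of Euler characteristic $e\Theta_1$. If $k\ge3$, the tower singularities
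of multiplicity at least $4$ with given $(e,\Theta_1,\dots,\Theta_k)$
have at most three Milnor fibers up to diffeomorphism.
\end{proposition}

\begin{proposition}\label{prop:conical}
A tower singularity is metrically conical if $k=2$ or if the tower is
steep.
\end{proposition}

So we must vary $c$ while keeping $e$ and the $\Theta_j$ fixed. This is a
problem of Prouhet--Tarry--Escott type in which the unknowns are required
to grow geometrically. Call a finite set $S$ of positive integers
\emph{sparse} if each element is at least $12$ times the preceding one.
Put $P_j(S)=\sum_{s\in S}s^j$ and $P=(P_1,\dots,P_k)$.

\begin{lemma}\label{le:sums}
There is an integer $q\ge1$, depending only on $k$, with the following
property. For all $v\in q\Z^k$ and $B>0$ there are sparse sets $S,S'$ of
the same cardinality, with all elements greater than $B$, such that
$P(S)-P(S')=v$.
\end{lemma}

\begin{proof}
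Let $\Gamma$ be the set of $v\in\Z^k$ for which such sets exist for every
$B$. It is a subgroup: we can exchange $S$ and $S'$, and we can place one
pair of sets far above another. We must show that it has rank $k$.

Fix $l>k^2(k+1)$ and put $\lambda_i=24^i$ for $1\le i\le l$. As $\mu$
runs over $\{1,\dots,N\}^l$, the family of sums
$\sum_i\lambda_i^u\mu_i^w$, for $0\le u\le k$ and $1\le w\le k$, takes
$O(N^{k^2(k+1)})$ values. For large $N$ two tuples $\mu\ne\mu'$ therefore
give the same sums. Let $i_0$ be the first index at which they differ.
Then
\[ \sum_{i\ge i_0}H(\lambda_i,\mu_i)=\sum_{i\ge i_0}H(\lambda_i,\mu'_i) \]
for every polynomial $H$ of degree at most $k$. For integers $t,T$ put
\[ S=\{(\lambda_i-\lambda_{i_0})T+\mu_i+t : i>i_0\}, \]
and define $S'$ in the same way from $\mu'$. We have
$\lambda_{i+1}-\lambda_{i_0}\ge24(\lambda_i-\lambda_{i_0})$. So for fixed
$t$ and large $T$ these sets are sparse, and their elements are as large as
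we please. Taking $H=((\lambda-\lambda_{i_0})T+\mu+t)^j$ gives
\[ P_j(S)-P_j(S')=(\mu'_{i_0}+t)^j-(\mu_{i_0}+t)^j. \]
The right-hand side is a polynomial in $t$ of degree exactly $j-1$. These
$k$ polynomials are linearly independent, so the elements of $\Gamma$
obtained by varying $t$ span $\Q^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $c$ run over $2,\dots,3R+1$, let $C$ be the product of these numbers,
and put $Q=qC^k\prod_{j=1}^k(2^j-1)$. For each $c$ choose a steep tower
with $k$ steps $(c,a_i)$, where $a_i\equiv1 \pmod Q$. It has $e=1$ and
\[ \Theta_j\equiv kc^j+k(1-c^j)=k \pmod Q. \]
Hence $\Theta_j=k-(1-2^j)C^jv_{c,j}$ for some vector $v_c\in q\Z^k$.

Applying Lemma \ref{le:sums} for $c=2,3,\dots$ in turn, choose sparse sets
$S_c,S'_c$ of equal cardinality with $P(S_c)-P(S'_c)=v_c$. We take each
pair far above all the numbers used before it. Extend the tower of index
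$c$ by the steps $(2,Cs)$, where $s$ runs in increasing order through
\[ S_c\cup\bigcup_{c'\ne c}S'_{c'}. \]
The extended tower is steep, and its invariants are
\[ e=2^{\sum_{c'}|S'_{c'}|},\qquad
   \Theta_j=k+(1-2^j)C^j\sum_{c'}P_j(S'_{c'}). \]
They do not depend on $c$.

By Proposition \ref{prop:top} the $3R$ singularities have the same Milnor
number and distinct multiplicities $c^ke\ge4$. If $k=2$ they all have the
same link. If $k\ge3$, at least $R$ of them have diffeomorphic Milnor
fibers, and hence diffeomorphic links. They are metrically conical by
Proposition \ref{prop:conical}, so they have the same inner geometry.
\end{proof}

\section{The topology of a tower singularity}\label{sec:top}

For $t\in\C$ let $X^t\subset\C^k\times\C^r$ be given by
\begin{equation}\label{eq:family}
 z_i^{p_i}=A_i(x)+t^{a_{i+1}-d_i}z_{i+1}\quad(i<r),\qquad
 z_r^{p_r}=A_r(x).
\end{equation}
Setting $z_i=f_i$ identifies $X$ with $X^1$. Give the coordinates of $x$
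weight $c$ and give $z_i$ weight $a_i$. The resulting $\C^*$-action
identifies $X^t$ with $X^1$ for $t\ne0$, and it preserves $Y=X^0$. All
the $X^t$ are finite over $\C^k$, and the origin is the only point over
$x=0$.

\begin{proof}[Proof of Proposition \ref{prop:top}]
Condition (2) gives $\deg A_i\ge p_1\cdots p_i$. By induction $f_{i+1}$
has order at least $p_1\cdots p_i$. Since
$f_{r+1}(0,z)=z^{p_1\cdots p_r}$, the multiplicity is $c^ke$.

At a point $x\neq0$, those $A_i$ which vanish have independent
differentials. So $Y\setminus\{0\}$ is smooth and transverse to
$\{|x|=1\}$. For small $t$ the same holds for $X^t$ along $|x|=1$, and by
scaling it holds along all levels $0<|x|\le1$. Thus $X$ has an isolated
singularity, and $|x|$ can be used to define its link and its Milnor
fiber. Add small constants $\eta_i$ to the equations \eqref{eq:family} and
intersect with $\{|x|\le1\}$. This family is smooth along its boundary,
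and the parameters $(t,\eta)$ of the singular fibers form a proper
analytic subset. Hence $X$ and $Y$ have the same link $M$ and the same
Milnor fiber $F$.

The action of $\C^*$ on $Y\setminus\{0\}$ is free. Indeed, an element
$\zeta$ of a stabilizer satisfies $\zeta^c=1$. No $k$ of the $A_i$ have a
common zero $x\ne0$. So if $c>1$, condition (3) provides a nonzero
coordinate $z_i$ of weight prime to $c$, and $\zeta=1$. Therefore
$E=(Y\setminus\{0\})/\C^*$ is a projective manifold and $M$ is a circle
bundle over it. In the same way, with a new variable $y$ of weight $1$ and
generic $\eta$, the quotient
\[ \overline F=\bigl(\{z_i^{p_i}=A_i(x)+\eta_iy^{d_i},\ 1\le i\le r\}
   \setminus\{0\}\bigr)/\C^* \]
is a projective manifold. It contains $E$ as the divisor $y=0$, and
$\overline F\setminus E$ is diffeomorphic to the interior of $F$. Let
$h\in H^2(\overline F)$ be the class of $E$. The map $E\to\PP^{k-1}$ has
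degree $p_1\cdots p_r/c$ and pulls the hyperplane class back to $ch$. It
follows that $h^k[\overline F]=h^{k-1}[E]=e$. The total Chern classes of $E$
and $\overline F$ are $\gamma$ and $(1+h)\gamma$, where
\begin{equation}\label{eq:chern}
 \gamma=(1+ch)^k\prod_{i=1}^r\frac{1+a_ih}{1+d_ih}
 =\exp\Bigl(\sum_{j=1}^k\frac{(-1)^{j-1}}{j}\Theta_jh^j\Bigr).
\end{equation}
So $e$ and the $\Theta_j$ determine $\chi(E)$, $\chi(\overline F)$ and the
signature of $\overline F$. They therefore determine $\chi(F)$ and the
Milnor number. For $k=2$ we get $\chi(E)=e\Theta_1$, as claimed.

Now let $k\ge3$. By \cite{Mi}, $M$ is $(k-2)$-connected, and $F$ is a
parallelizable manifold obtained from a $2k$-ball by attaching
$k$-handles. By \cite{Wa}, such a manifold is determined up to
diffeomorphism by its intersection form on $H_k(F)$ together with, for odd
$k\neq3,7$, a quadratic refinement with values in $\Z/2$.

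The connectivity of $M$ shows that $h$ induces isomorphisms
$H_i(E)\cong H_i(\PP^\infty)$ for $i\le k-2$. We also have
$H_i(\overline F,F)\cong H_{i-2}(E)$. So $\overline F$ has the homology of
$\PP^k$ below the middle degree, and $H_k(\overline F)$ is a unimodular
lattice whose rank is determined by $\chi(\overline F)$. There is an exact
sequence
\[ H_k(F)\longrightarrow H_k(\overline F)\longrightarrow H_{k-2}(E)
   \longrightarrow0 . \]
Let $\Lambda$ be the image of the first map. The intersection form of $F$
is the sum of $\Lambda$ and a zero form, and the ranks of both are
determined by our invariants.

If $k$ is odd then $\Lambda=H_k(\overline F)$ is a unimodular skew form.
There are at most three classes of quadratic refinements: one which is
nonzero on the radical, and two distinguished by the Arf invariant.

If $k$ is even, the second map is evaluation of $h^{k/2}$. So $\Lambda$ is
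the orthogonal complement of a primitive vector of square $e$. Its
signature is therefore determined, and its discriminant group is cyclic of
order $e$, with a generator of square $-1/e\in\Q/\Z$. It is even because
$F$ is parallelizable. Its discriminant quadratic form, which takes values
in $\Q/2\Z$, is thus one of at most two. A germ of multiplicity at least
$4$ deforms to one with a smooth quartic as projectivized tangent cone. So
$H_k(F)$ contains the Milnor lattice of the Fermat quartic, whose positive
and negative indices are both at least $2$ by Brieskorn's formula
\cite{Br}. Finally, an indefinite even lattice of rank at least $3$ with
cyclic discriminant group is determined by its rank, signature and
discriminant quadratic form \cite[Corollary 1.13.3]{Ni}. This leaves at
most two possibilities for $F$.
\end{proof}

\begin{example}
Let $k=2$. The tower with $c=1$ and the single step $(2,22)$ has $e=2$
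and $\Theta_1=2-22=-20$. The tower with $c=2$ and steps $(2,3),(4,7)$ has
$e=2$ and $\Theta_1=4-3-21=-20$. They give the two surfaces displayed in the
introduction. Each is resolved by a single curve of genus $21$ and
self-intersection $-2$. A generic linear form vanishes along this curve to
order $1$ in the first case and to order $2$ in the second.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:low} (i)]
Suppose the products are squares. Then $m_i=c_i^2e$ for a common integer
$e\ge1$. Let $N$ be a large common multiple of the numbers $c_i(c_ie-1)$,
which are positive because $m_i\ge2$. If $c=c_i$ equals $1$, take the
single step $(e,N/(e-1))$. Otherwise take the two steps
\[ (c,\ 1+ce),\qquad \Bigl(ce,\ 1-c+\frac N{ce-1}\Bigr), \]
in which both weights are congruent to $1$ modulo $c$. In each case we get
a tower with the given $e$, with $\Theta_1=2-N$, and with multiplicity
$m_i$. Propositions \ref{prop:top} and \ref{prop:conical} show that these
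germs are metrically conical with the same link.

Conversely, let $X$ be one of a family of germs as in the statement. By
\cite[Corollary 1.8 and Section 2]{BNP}, conicalness means that $X$ has a
good resolution with the following properties. It factors through the
blow-up of the origin, its graph consists of a central curve $E_0$ with
strings of rational curves attached, and a generic hyperplane section meets
only $E_0$. Let $Z$ be the cycle defined by the maximal ideal and let $c$
be its coefficient at $E_0$. Then $Z$ is orthogonal to all the other
curves, so the multiplicity is $-Z^2=c^2|e(M)|$. Here $e(M)$ is the
rational Euler number of the Seifert fibration of the link $M$ over $E_0$.
Unless $M$ is a lens space, $|e(M)|$ is a topological invariant of $M$
\cite{Or}. So the ratios $m_i/m_j$ are rational squares. If $M$ is a lens
space, all the germs are of type $A$ and have multiplicity $2$.
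\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low} (ii)]
Let $k=3$. The link $M$ of a tower singularity is a simply connected spin
$5$-manifold. Since $\Lambda$ is unimodular, $H_2(M)$ is free, and its
rank is $b_2(E)-1=\chi(E)-3$. By Smale's classification \cite{Sm}, $M$ is
a connected sum of that many copies of $S^2\times S^3$. By
\eqref{eq:chern}, $\chi(E)=e(\Theta_1^2-\Theta_2)/2$. It is therefore
enough to find steep towers with the same value of this expression and with
multiplicities in the required ratio.

We may assume that the $\nu_i$ are distinct and at least $2$. Put
$C=2\prod\nu_i$ and $Q=21qC^3$. For each $\nu=\nu_i$ choose a steep tower
with $c=\nu$ and the following steps, the congruences being modulo $Q$:
\begin{itemize}
\item three steps $(\nu,a)$ with $a\equiv1$;
\item $Q-3$ steps $(Q,a)$ with $a\equiv1$;
\item one step $((C/\nu)^2,a)$ with $a\equiv0$.
\end{itemize}
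Then $\Theta_j\equiv3+(Q-3)\equiv0$, so $\Theta_j=-(1-2^j)\nu^jv_{\nu,j}$
with $v_\nu\in q\Z^3$. Choose sets $S_\nu,S'_\nu$ for the vectors $v_\nu$ as
in the proof of Theorem \ref{th:main}. Add to the tower of index $\nu$ the
steps $(2,\nu s)$ for $s\in S_\nu\cup\bigcup_{\nu'\ne\nu}S'_{\nu'}$. The
extended tower has
\[ \Theta_j=\nu^j(1-2^j)\sum_{\nu'}P_j(S'_{\nu'}),\qquad e=e_0/\nu^2, \]
with $e_0$ independent of $\nu$. So $\chi(E)$ is independent of $\nu$, and
the multiplicity is $\nu^3e=\nu e_0$.
\end{proof}

\section{The inner geometry of a tower singularity}\label{sec:inner}

\begin{proof}[Proof of Proposition \ref{prop:conical} for $k=2$]
Give $t$ weight $-1$. Remove the locus $x=0$ from the total space of the
family \eqref{eq:family} and divide by $\C^*$, which acts freely. The
quotient is smooth near the curve $E=\{t=0\}$, and the map
$(t,x,z_1,\dots,z_r)\mapsto(t^cx,t^{a_1}z_1)$ makes it a resolution of $X$
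with exceptional curve $E$. Since $x\ne0$ and $a_1\ge c$, the maximal ideal
pulls back to $\mathcal O(-cE)$. So this resolution factors through the
blow-up of the origin and its graph has a single vertex. The thin part of
$X$ constructed in \cite[Section 2]{BNP} is then empty, and $X$ is
metrically conical by \cite[Corollary 1.8]{BNP}.
\end{proof}

In higher dimensions we construct the bilipschitz map directly. The idea
is that each step of a steep tower is metrically a cyclic branched cover of
the preceding one, with the branching smoothed at a very small scale. We
write $\lesssim$ and $\asymp$ for inequality and equality up to constant
factors near the origin.

\begin{proof}[Proof of Proposition \ref{prop:conical} for $k\ge3$]
Let $X_j=\{f_{j+1}=0\}$, so $X_0=\C^k$ and $X_r=X$. Write $x=\rho^cu$ with
$u\in S^{2k-1}$ and $\rho=\exp(-s)$, and put
\[ M_j=\{(u,w_1,\dots,w_j)\in S^{2k-1}\times\C^j :
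   w_i^{p_i}=A_i(u),\ 1\le i\le j\}. \]
Let $G$ be the Euclidean metric of $\C^n$ divided by $|x|^2$. We call a map
\emph{admissible} if it is a bilipschitz homeomorphism for the length
metrics concerned, and preserves the function $s$ and the zero sets of
those $A_l$ which have not yet been used. We prove by induction on $j$:
\begin{itemize}
\item[$(*_j)$] For large $s_0$ there is an admissible map from
$(X_j\cap\{s\ge s_0\},G)$ to $M_j\times[s_0,\infty)$ with a Riemannian
product metric.
\end{itemize}
Here the origin is omitted. Multiplying both metrics in $(*_r)$ by
$|x|^2=\exp(-2cs)$ gives the proposition. The case $j=0$ is clear. Assume
$(*_j)$, and put
\[ p=p_{j+1},\qquad \delta=\rho^{a_j},\qquad
   \epsilon=\rho^{a_{j+1}-d_j}\le\delta^{10}. \]

\smallskip\noindent\emph{Step 1: coordinates near $X_j$.}
Write $f_i=\rho^{a_i}w_i$ for $i\le j$ and $f_{j+1}=\rho^{d_j}\omega$. This
identifies $\{x\ne0\}\subset\C^n$ with the set of
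$(\rho,u,w_1,\dots,w_j,\omega)$, $\rho>0$, satisfying
\begin{equation}\label{eq:chart}
 w_i^{p_i}=A_i(u)+\rho^{a_{i+1}-d_i}w_{i+1}\quad(i<j),\qquad
 w_j^{p_j}=A_j(u)+\omega
\end{equation}
(there are no equations if $j=0$). From now on $A_l$ means $A_l(u)$. For
small $(\rho,\omega)$, including $\rho=0$, these equations define a smooth
family of compact manifolds with central fiber $M_j$. At each point of
$M_j$, those $A_l$ with $l>j$ which vanish there have independent
differentials. Using a partition of unity we obtain:
\begin{itemize}
\item a smooth trivialization of the family as
$M_j\times[0,\rho_0]\times\{|\omega|\le\omega_0\}$, in which each $A_l$
with $l>j$ is independent of $(\rho,\omega)$ near its zero set;
\item vector fields $\sigma_l(\zeta)$ on $M_j$, real linear in
$\zeta\in\C$, such that near $\{A_{l'}=0\}$ the value of
$dA_{l'}(\sigma_l(\zeta))$ is $\zeta$ if $l'=l$ and $0$ otherwise
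($l,l'>j$).
\end{itemize}
Let $g_0=g_{M_j}+ds^2+|d\omega|^2$, where $g_{M_j}$ is a Riemannian metric
on $M_j$. The metric
\[ G=c^2ds^2+|du|^2+\rho^{-2c}|dz|^2 \]
and its derivatives are bounded with respect to $g_0$. The forms $ds$, $du$
and $dA_l$ have bounded $G$-norm, and for $j\ge1$ so does
$\rho^{a_1-c}dw_1$. Differentiating \eqref{eq:chart} and using $d_i\ge a_i$,
we find successively that $\rho^{a_i}dw_i$ for $i\le j$, and then
$\delta\,d\omega$, have bounded $G$-norm. Thus, also for $j=0$,
\begin{equation}\label{eq:bounds}
 \delta^2g_0\lesssim G\lesssim g_0 .
\end{equation}
Near the origin $X_{j+1}$ is given by $\omega^p=\epsilon^pA_{j+1}$, so it
lies in the region $|\omega|\lesssim\delta^{10}$.

\smallskip\noindent\emph{Step 2: splitting off the normal direction.}
Let $G_j$ be the restriction of $G$ to $X_j=\{\omega=0\}$. At a point of
$X_j$, let $n_0(\eta)$ be the $G$-normal vector on which $d\omega$ takes
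the value $\eta\in\C$. Since $\omega$ is a positive multiple of a
holomorphic equation of $X_j$, we have $|n_0(\eta)|_G=\lambda|\eta|$ for
some function $\lambda$. By \eqref{eq:bounds},
$\delta\lesssim\lambda\lesssim1$. With respect to $g_0$, the inverse of
$G_j$ is $O(\delta^{-2})$ and its first derivatives are $O(\delta^{-4})$.
The same bounds therefore hold for $n_0$, and
$d(\lambda^2)=O(\delta^{-4})$. Hence
\begin{equation}\label{eq:lambda}
 |d\log\lambda|_G\lesssim\delta^{-7}.
\end{equation}
Now put
\[ n(\eta)=n_0(\eta)-ds(n_0(\eta))\,\partial_s
   -\sum_{l>j}\sigma_l\bigl(dA_l(n_0(\eta))\bigr). \]
The correction terms are tangent to $X_j$ and have $G$-norm
$\lesssim\lambda|\eta|$. So for $v$ tangent to $X_j$,
\begin{equation}\label{eq:split}
 |v+n(\eta)|_G\asymp|v|_G+\lambda|\eta| .
\end{equation}
The vector $n(\eta)$ is annihilated by $ds$, and by $dA_l$ near
$\{A_l=0\}$. Its $M_j$-component is a vector field $n'_s(\eta)$ on $M_j$ of
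size $O(\delta^{-2}|\eta|)$, with first derivatives $O(\delta^{-4}|\eta|)$.

Define $\Phi(\xi,s,\omega)=(\xi',s,\omega)$, where $\xi'$ is the image of
$\xi\in M_j$ under the time-one flow of $n'_s(\omega)$. This diffeomorphism
preserves each $A_l$, $l>j$, near its zero set. For
$|\omega|\lesssim\delta^{10}$ it moves points by $O(\delta^8)$, and its
derivative differs from $(v,\eta)\mapsto v+n(\eta)$ by
$O(|\omega|\delta^{-6})=O(\delta^4)$, both measured with $g_0$. By
\eqref{eq:bounds} and \eqref{eq:split}, in this region
\begin{equation}\label{eq:product}
 \Phi^*G\asymp G_j+\lambda^2|d\omega|^2 .
\end{equation}

Let $A$ be the restriction of $A_{j+1}$ to $X_j$, regarded as a function
independent of $\omega$. Then $A_{j+1}\circ\Phi=AU$, where $U=1$ near
$\{A=0\}$, $U-1=O(\delta^8)$ and $dU=O(\delta^{-2})$. Replacing the
coordinate $\omega$ by $\omega U^{-1/p}$ changes $d\omega$ by $O(\delta^8)$,
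so \eqref{eq:product} still holds. The equation of $X_{j+1}$ becomes
$\omega^p=\epsilon^pA$. Put $\omega=\epsilon w$ and $\tau=\lambda\epsilon$.
The term $w\,d\epsilon$ in $d\omega$ is dominated by $ds$, so we have
obtained an admissible map from $X_{j+1}$ to
\[ \widehat X=\{(\xi,s,w)\in X_j\times\C : w^p=A\}
   \quad\text{with the metric}\quad G_j+\tau^2|dw|^2 . \]

\smallskip\noindent\emph{Step 3: removing the term $\tau^2|dw|^2$.}
Where $|w|^{p-1}\gtrsim\tau$ we have $\tau|dw|\lesssim|dA|$, so this term
is dominated by $G_j$. It remains to treat a thin tube around
$B=\{A=0\}\subset X_j$. The flows of $\sigma_{j+1}$ give coordinates
$(b,A)$ near $B$, with $b\in B$. Both $dA$ and $\sigma_{j+1}$ have bounded
$G$-norm. So along $B$ we have $G_j\asymp G_B+|dA|^2$, where $G_B$ is the
restriction of $G$ to $B$. By \eqref{eq:bounds} and \eqref{eq:lambda}, this
equivalence and the equivalence $\tau\asymp\tau(b)$ hold throughout the
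tube $|A|\lesssim\delta^{10}$.

The region $|w|^{p-1}\le\tau(b)$ lies over this tube, and the metric on it
is equivalent to $G_B+\tau(b)^2|dw|^2$. On this region define
\begin{equation}\label{eq:stretch}
 \Psi(b,w)=(b,w'),\qquad w'=\frac{w}{|w|}\bigl(\tau(b)|w|\bigr)^{1/p}.
\end{equation}
This is a homeomorphism of the region which is the identity on its
boundary, and we extend it by the identity. It preserves $s$ and the sets
$\{A_l=0\}$ for $l>j+1$. The function $A\circ\Psi=(w')^p$ has modulus
$\tau(b)|w|$ and argument $p\arg w$. So the length of its derivative in the
$w$-directions is equivalent to $\tau(b)|dw|$. By \eqref{eq:lambda}, its
derivative along $B$ has $G_B$-norm $O(\delta^3)$. Therefore
\[ \Psi^*G_j\asymp G_B+|d(A\circ\Psi)|^2\asymp G_B+\tau(b)^2|dw|^2 . \]
Thus $\Psi$ is an admissible map from $(\widehat X,G_j+\tau^2|dw|^2)$ to
$\widehat X$ with the metric pulled back from $X_j$.

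\smallskip\noindent\emph{Step 4: conclusion.}
The manifolds $M_j$ and $M_j\cap\{A_{j+1}=0\}$ are links of isolated
complete intersections of dimensions $k\ge3$ and $k-1\ge2$. So the first is
simply connected and the second is connected \cite{Ha}. The first homology
of the complement is then generated by a meridian, and there is only one
connected $p$-fold cyclic cover of $M_j$ branched along $\{A_{j+1}=0\}$,
namely $M_{j+1}$. The map of $(*_j)$ therefore lifts to an admissible map
$\widehat X\to M_{j+1}\times[s_0,\infty)$ for the pulled-back metrics.
Finally, formula \eqref{eq:stretch} with a small constant $\tau$ gives an
admissible equivalence between the pulled-back metric $g_{M_j}$ on $M_{j+1}$
and the Riemannian metric $g_{M_j}+\tau^2|dw|^2$. This proves $(*_{j+1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFN} L. Birbrair, A. Fernandes and W. D. Neumann, Bi-Lipschitz
geometry of complex surface singularities, Geom. Dedicata 139 (2009),
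259--267.

\bibitem{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky,
Multiplicity of singularities is not a bi-Lipschitz invariant, Math. Ann.
377 (2020), 115--121.

\bibitem{BNP} L. Birbrair, W. D. Neumann and A. Pichon, The thick-thin
decomposition and the bilipschitz classification of normal surface
singularities, Acta Math. 212 (2014), 199--256.

\bibitem{Br} E. Brieskorn, Beispiele zur Differentialtopologie von
Singularit\"aten, Invent. Math. 2 (1966), 1--14.

\bibitem{FS} A. Fernandes and J. E. Sampaio, Bi-Lipschitz invariance of the
multiplicity, arXiv:2212.11183.

\bibitem{FFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio,
Multiplicity and degree as bi-Lipschitz invariants for complex sets,
J. Topol. 11 (2018), 958--966.

\bibitem{Ha} H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume,
Math. Ann. 191 (1971), 235--252.

\bibitem{Ka} Y. Kawamata, Characterization of abelian varieties, Compositio
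Math. 43 (1981), 253--276.

\bibitem{KM} D. Kerner and R. Mendes, Detecting fast vanishing loops in
complex-analytic germs (and detecting germs that are inner metrically
conical), arXiv:2404.16968.

\bibitem{LW} A. Libgober and J. Wood, Differentiable structures on complete
intersections I, Topology 21 (1982), 469--482.

\bibitem{Mi} J. Milnor, Singular points of complex hypersurfaces, Ann. of
Math. Studies 61, Princeton, 1968.

\bibitem{NP} W. D. Neumann and A. Pichon, Lipschitz geometry does not
determine embedded topological type, arXiv:1506.03841.

\bibitem{NP2} W. D. Neumann and A. Pichon, Lipschitz geometry of complex
surfaces: analytic invariants and equisingularity, arXiv:1211.4897.

\bibitem{Ni} V. V. Nikulin, Integral symmetric bilinear forms and some of
their applications, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{OAI} OpenAI, Ambiently homeomorphic isolated hypersurface germs in
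$\C^4$ with multiplicities four and five, preprint, 2026,
\url{github.com/openai/math}.

\bibitem{Or} P. Orlik, Seifert manifolds, Lecture Notes in Math. 291,
Springer, 1972.

\bibitem{Sa} J. E. Sampaio, The metric Zariski multiplicity conjecture in
dimension 4, arXiv:2610.41954.

\bibitem{Sm} S. Smale, On the structure of 5-manifolds, Ann. of Math. 75
(1962), 38--46.

\bibitem{Te} B. Teissier, Appendix to O. Zariski, The moduli problem for
plane branches, Univ. Lecture Series 39, Amer. Math. Soc., 2006.

\bibitem{Wa} C. T. C. Wall, Classification of $(n-1)$-connected
$2n$-manifolds, Ann. of Math. 75 (1962), 163--189.

\end{thebibliography}
\end{document}
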